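\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bN}{\mathbb N}
\newcommand{\bC}{\mathbb C}\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\hh}{\mathfrak h}\newcommand{\vv}{\mathfrak v}

\title[Betti numbers of lattice cohomology]{Betti numbers of lattice cohomology and the singular cluster of a plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kubasch and Schefler proved that the lattice cohomology module of a plane branch determines its embedded topological type. We show that the Betti numbers of the module suffice, and extend the result in two directions.

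For a plane curve with any number of branches and $\bH^{\geq1}=0$, the Betti numbers are a complete invariant of the cluster of singular infinitely near points. They also single out the semigroup of a plane branch among all numerical semigroups, with exactly one exception. Finally, we disprove the conjecture that the module determines the graded root.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
\'Agoston and N\'emethi \cite{AN} attached to every reduced curve germ $C$ a bigraded $\bZ[U]$-module $\bH^*(C)=\bigoplus_{q,n}\bH^q_{2n}(C)$, which categorifies the delta invariant. It detects the Gorenstein property and, for plane curves, the multiplicity \cite{KNS1,KNS2}. Kubasch and Schefler \cite[Theorem 3.1.1]{KS} proved that two \emph{irreducible plane} germs with isomorphic \emph{modules} have the same embedded topological type. They also showed that this fails for reducible germs. N\'emethi and Schefler \cite{NS} later gave a general sufficient condition for two lattice homologies to agree.

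We weaken each of the three hypotheses of the theorem of \cite{KS}. In place of the module we use only its \emph{Betti numbers} $b^q_n(C):=\operatorname{rank}\bH^q_{2n}(C)$.

\subsection{Several branches}
The \emph{singular cluster} $K(C)$ of a plane germ consists of the infinitely near points at which $C$ has multiplicity at least $2$, together with these multiplicities and the proximity relation. For a branch it is equivalent to the multiplicity sequence, hence to the embedded topological type. Every branch has $\bH^{\geq1}=0$.

\begin{theorem}\textup{\textbf{[Theorem \ref{thm:A}]}}
Let $C,C'$ be reduced plane curve germs with arbitrary numbers of branches, and assume $\bH^{\geq1}(C)=0$. Then $C$ and $C'$ have the same Betti numbers if and only if $K(C)\cong K(C')$.
\end{theorem}

\noindent This contains the theorem of \cite{KS}, and it identifies all plane curves that share their lattice cohomology with a given branch. It also covers clusters that belong to no branch (Example \ref{ex}). We do not know whether $\bH^*(C)$ determines $K(C)$ when $\bH^{\geq1}(C)\neq0$.

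\subsection{Higher codimension}
Only one of the two branches needs to be planar.

\begin{theorem}\textup{\textbf{[Theorem \ref{thm:B}]}}
Let $C$ be a plane branch and $C'$ an irreducible curve germ of any embedding dimension, with the same Betti numbers. Then their semigroups of values agree, unless they are $\langle7,8\rangle$ and $\langle6,9,22,25,38\rangle$. If $\bH^0(C)\cong\bH^0(C')$ as graded $\bZ[U]$-modules, there is no exception.
\end{theorem}

\noindent Here `plane' cannot be replaced by `Gorenstein'. Theorem \ref{thm:C} gives two Gorenstein branches with isomorphic modules and different graded roots. This disproves \cite[Conjecture 3.3.6]{KS}.

The use of local minima comes from \cite{KNS1,KNS2}, and Lemma \ref{lem:window} comes from \cite{KS}. For branches, Lemma \ref{lem:formula} is a form of the infimum convolution formula of Bodn\'ar and N\'emethi \cite{BN}. Unlike \cite{KS}, we do not reconstruct the semigroup: we compare two weight functions at the first place where they differ.

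\subsection{Structure of the paper}
Section 2 describes lattice cohomology through the poset of local minima. Sections 3 and 4 prove the two theorems above. Section 5 contains the counterexample.

\section{Lattice cohomology of curve singularities}

\subsection{}
Let $C$ have local ring $\mathcal O$ and $r$ branches, with valuations $\vv=(\vv_1,\dots,\vv_r)$. For $\ell\in\bN^r$ put $|\ell|=\sum\ell_i$, $\cF(\ell)=\{f\in\mathcal O\mid\vv(f)\geq\ell\}$ and
\[\hh(\ell)=\dim\mathcal O/\cF(\ell),\qquad \hh^\circ(\ell)=\hh(\ell)-|\ell|,\qquad w_0=\hh+\hh^\circ.\]
Let $S_n$ be the union of the lattice cubes all of whose vertices have $w_0\leq n$. Then $\bH^q_{2n}(C)=H^q(S_n,\bZ)$, and $U$ acts by restriction \cite{AN}.

The function $\hh$ is non-decreasing, and $\hh^\circ$ is non-increasing and at least $-\delta(C)$. Both are submodular, since $\cF(\ell\vee\ell')=\cF(\ell)\cap\cF(\ell')$ and $\cF(\ell\wedge\ell')\supseteq\cF(\ell)+\cF(\ell')$.

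\subsection{Walks}
Let $\cA\subseteq\bN$ have finitely many gaps, say $\delta$. Its \emph{walk} $w_\cA$ starts at $w_\cA(0)=0$. From $j$ to $j+1$ it goes up by one if $j\in\cA$, and down by one otherwise. The \emph{weight} of $s\in\cA$ is $w_\cA(s)$. If $\cA=\{t_0<t_1<\cdots\}$, then $t_k$ has weight $2k-t_k$.

Let $b_n(\cA)$ be the number of elements of weight $n$. These are the right endpoints of the components of $\{w_\cA\leq n\}$. A branch with semigroup $\cS$ has $w_0=w_\cS$, so $b_n^0=b_n(\cS)$. We call $\cA$ \emph{symmetric} if, for every $j\in\bZ$, it contains exactly one of $j$ and $2\delta-1-j$.

\begin{lemma}\label{lem:match}
Let $\cA\neq\cB$ satisfy $b_n(\cA)=b_n(\cB)$ for all $n$. Then they have the same $\delta$. Suppose that both are symmetric, and let $x$ be the first place where they differ, say $x\in\cB\setminus\cA$. Then $x<\delta$, and $\cA\cap[x,\delta)$ and $\cB\cap[x,\delta)$ have the same multiset of weights. In particular, $\cA\cap(x,\delta)$ has an element of weight $w_\cB(x)$.
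\end{lemma}

\begin{proof}
The number of steps from $n+1$ down to $n$ is $b_n$ for $n<0$, and $b_n-1$ for $n\geq0$. These numbers add up to $\delta$. In the symmetric case each of them is also the number of all steps between $n$ and $n+1$ on $[0,\delta]$. Such steps alternate in direction, so $\lfloor b_n/2\rfloor$ of them go up. Thus the weights in $[0,\delta)$ agree. A symmetric set is determined by its part below $\delta$, so $x<\delta$. Now discard the common elements below $x$.
\end{proof}

\subsection{Local minima}
Let $L\subset\bN^r$ be the poset of points at which $w_0$ is smaller than at all neighbours $\ell\pm e_i\in\bN^r$. On $L$, the function $\hh$ is strictly increasing and $\hh^\circ$ is strictly decreasing.

By submodularity there is a largest point $\sigma\ell\geq\ell$ with $\hh(\sigma\ell)=\hh(\ell)$, and a smallest point $\tau\ell\leq\ell$ with $\hh^\circ(\tau\ell)=\hh^\circ(\ell)$. For the same reason $\sigma$ and $\tau$ preserve order. Their common fixed points form $L$.

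If $\sigma\ell=\ell$, then $\hh(\tau\ell+e_i)>\hh(\tau\ell)$ for each $i$. Indeed, either $\tau\ell+e_i\leq\ell$, and we use that $\hh^\circ$ is constant on $[\tau\ell,\ell]$, or $(\tau\ell)_i=\ell_i$, and we use submodularity. Hence $\pi:=\tau\sigma$ is an order-preserving retraction onto $L$ that increases neither $\hh$ nor $\hh^\circ$.

Give a box $[\ell,\ell']$ the weight $W=\hh(\ell')+\hh^\circ(\ell)$. Let $Q_n$ be the set of boxes with $\ell,\ell'\in L$ and $W\leq n$, ordered by inclusion.

\begin{prop}\label{prop:model}
There are homotopy equivalences $S_n\simeq Q_n$ compatible with the inclusions.
\end{prop}

\begin{proof}
We have $w_0\leq W$ on any box. On a cube $[\ell,\ell+\sum_{i\in I}e_i]$ equality holds at some vertex: take a minimal subfamily of the subspaces $\cF(\ell+e_i)$, $i\in I$, with the same intersection. So the face poset of $S_n$ consists of the cubes in the poset $P_n$ of all lattice boxes with $W\leq n$. Boxes are contractible, so $S_n\simeq P_n$ by Quillen's fibre lemma \cite{Q}. Next, $W$ never increases along
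\[[\ell,\ell']\subseteq[\ell,\sigma\ell']\supseteq[\sigma\ell,\sigma\ell']\subseteq[\pi\ell,\sigma\ell']\supseteq[\pi\ell,\pi\ell'].\]
Comparable poset maps are homotopic, so $Q_n\subseteq P_n$ is a homotopy equivalence too.
\end{proof}

Put $t_k=\max\{|\ell|:\hh(\ell)\leq k\}$ and $\cT_C=\{t_0<t_1<\cdots\}$. Then $\#(\cT_C\cap[0,j))=\min_{|\ell|=j}\hh(\ell)$, so $w_{\cT_C}(j)=\min_{|\ell|=j}w_0(\ell)$.

\begin{prop}\label{prop:chain}
The following are equivalent: $\bH^{\geq1}(C)=0$; all $b^q_n(C)$ with $q\geq1$ vanish; $L$ is a chain. In this case $b_n^0(C)=b_n(\cT_C)$, and for $\lambda\in L$ and $\ell\in\bN^r$,
\begin{equation}\label{eq:unique}
\hh(\ell)\leq\hh(\lambda)\ \text{ and }\ \hh^\circ(\ell)\leq\hh^\circ(\lambda)\quad\Longrightarrow\quad\ell=\lambda.
\end{equation}
\end{prop}

\begin{proof}
Suppose $L$ is not a chain. Any $\ell,\ell'\in L$ lie in $[0,\pi(\ell\vee\ell')]$, so there is a minimal box $B=[\alpha,\beta]$, with $\alpha,\beta\in L$, such that $L\cap B$ is not a chain. By minimality, comparability is an equivalence relation on $L\cap B\setminus\{\alpha,\beta\}$, with at least two classes.

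Put $n=W(B)$, and let $Q_{<B}$ consist of the proper subboxes of $B$ in $Q_n$. It is covered by the boxes missing $\alpha$ and the boxes missing $\beta$. Both families are connected and their intersection is not, so $H_1(Q_{<B},\mathbb Q)\neq0$ by Mayer--Vietoris. As $W$ is strictly increasing on $Q_n$, we have
\[H_2(Q_n,Q_{n-1};\mathbb Q)=\bigoplus_{B'\in Q_n\setminus Q_{n-1}}H_1(Q_{<B'},\mathbb Q)\neq0.\]
Hence $b^2_n\neq0$ or $b^1_{n-1}\neq0$.

Now let $L$ be a chain. In \eqref{eq:unique}, the point $\pi\ell$ satisfies the same inequalities and is comparable with $\lambda$, so $\pi\ell=\lambda$. Thus $\sigma$ and $\tau$ lowered neither $\hh^\circ$ nor $\hh$, and $\ell=\pi\ell$.

By \eqref{eq:unique}, $\lambda$ minimizes $w_0$ on $\{|\ell|=|\lambda|\}$, and $w_0>w_0(\lambda)$ on $\{|\ell|=|\lambda|\pm1\}$. Conversely, a minimizer over a local minimum of $w_{\cT_C}$ lies in $L$. So $\lambda\mapsto|\lambda|$ identifies $Q_n$ with the corresponding poset of the walk, to which Proposition \ref{prop:model} applies equally. Therefore $S_n\simeq\{w_{\cT_C}\leq n\}$, a disjoint union of intervals.
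\end{proof}

\section{The lattice cohomology of plane curves}

\subsection{}
In this section we prove the following.

\begin{theorem}\label{thm:A}
Let $C,C'$ be reduced plane curve germs with $\bH^{\geq1}(C)=0$. The following are equivalent:
\begin{enumerate}
\item $b^q_n(C)=b^q_n(C')$ for all $q,n$;
\item $\bH^*(C)\cong\bH^*(C')$ as bigraded $\bZ[U]$-modules;
\item $K(C)\cong K(C')$.
\end{enumerate}
\end{theorem}

\noindent The idea is this. If the multiplicities of the two curves differ, Lemma \ref{lem:match} forces one of the walks to climb back to a level that it has left. We locate this level and show that the climb is impossible.

\subsection{Preliminaries on infinitely near points}
Let $R=\mathcal O_{\bC^2,0}$ and $K=K(C)$, and let $m=(m_p)$ be the multiplicities of $C$. A \emph{cluster} is a finite set of infinitely near points that is closed under predecessors. For a finitely supported vector $a=(a_p)\geq0$, let $I_a\subseteq R$ consist of the functions whose pulled back divisor is at least $\sum a_pE_p^*$. Here $E_p^*$ is the total transform of the exceptional curve of $p$. Put $\kappa(a)=\sum\binom{a_p+1}2$. We use these classical facts \cite[Chapters 3, 4, 8]{CA}.
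\begin{itemize}
\item[(i)] $\dim R/I_a\leq\kappa(a)$, and $(f\cdot C)\geq a\cdot m$ for $f\in I_a$.
\item[(ii)] Every integrally closed ideal of finite colength equals $I_a$ for a unique $a$, its \emph{point basis}, satisfying the proximity inequalities $a_p\geq\sum_{q\to p}a_q$. For a point basis $a$, equality holds in (i), with $f$ generic. Moreover $I_a\subseteq I_{a'}$ if and only if $\sum a_pE^*_p\geq\sum a'_pE^*_p$.
\item[(iii)] Each $I_a$ is integrally closed. If $a$ is supported on a cluster, so is the point basis of $I_a$.
\item[(iv)] The vector $m$ satisfies the proximity inequalities, and $\delta=\sum\binom{m_p}2$.
\end{itemize}
Let $J_\ell\subseteq R$ be the preimage of $\cF(\ell)$; it is integrally closed. For an ideal $J$ of finite colength, let $\vv(J)$ be the value of a generic element. Then $J\subseteq J_{\vv(J)}$, the point $\vv(J)$ is fixed by $\sigma$, and $\vv(J_\lambda)=\lambda$ for $\lambda\in L$.

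The next statement is close to the Independence Theorem of \cite{NS}. We give a direct proof.

\begin{prop}\label{prop:if}
For every reduced plane curve germ, $K(C)$ determines $\bH^*(C)$.
\end{prop}

\begin{proof}
Put $\varepsilon(a)=\kappa(a)-a\cdot m$. Let $\lambda\in L$, and let $a$ be the point basis of $J_\lambda$. Then $\hh(\lambda)=\kappa(a)$ and $\hh^\circ(\lambda)=\varepsilon(a)$. If $I_{a'}\supsetneq I_a$, then $\vv(I_{a'})<\lambda$, so
\begin{equation}\label{eq:closed}
I_{a'}\supsetneq I_a\quad\Longrightarrow\quad\varepsilon(a')>\varepsilon(a).
\end{equation}
Since $\varepsilon(a|_K)\leq\varepsilon(a)$, it follows from (iii) that $a$ is supported on $K$.

Conversely, let $a$ be a point basis on $K$ that satisfies \eqref{eq:closed} for all point bases $a'$ on $K$. Then $\lambda=\tau\vv(I_a)\in L$ has $J_\lambda\supseteq I_a$ and $\hh^\circ(\lambda)\leq\varepsilon(a)$, so $J_\lambda=I_a$. Thus $K(C)$ determines $(L,\hh,\hh^\circ)$, and Proposition \ref{prop:model} applies.
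\end{proof}

\begin{example}\label{ex}
For $d\geq4$, the curve $(y^2-x^4)(x^{d-2}-y^{d-2})=0$ has singular cluster $(d,2)$, which is not that of a branch. Condition \eqref{eq:closed} forces $a_2\leq1$, and the ideals with such point bases form a chain. So $\bH^{\geq1}=0$.
\end{example}

\begin{lemma}\label{lem:formula}
Put $\chi(a)=\sum a_p(a_p+1-m_p)$. For every reduced plane curve germ, with $a$ ranging over $\bN^K$,
\begin{equation}\label{eq:formula}
t_k=\max_{\kappa(a)\leq k}\{a\cdot m+k-\kappa(a)\},\qquad w_{\cT_C}(j)=\min_a\{\chi(a)+|j-a\cdot m|\}.
\end{equation}
The set $\cT_C$ is symmetric with $\delta$ gaps, and $\delta+2\min w_{\cT_C}=\sum\lfloor m_p/2\rfloor$. The number of its elements of minimal weight is the number of distinct subset sums of the even $m_p$.
\end{lemma}

\begin{proof}
By (i), $t_{\kappa(a)}\geq a\cdot m$, and $t_{k+1}>t_k$. This gives `$\geq$' in the first formula. Conversely, let $\hh(\ell)\leq k$, let $a'$ be the point basis of $J_\ell$, and put $a=a'|_K$. Then $|\ell|\leq a'\cdot m\leq a\cdot m+k-\kappa(a)$. The second formula follows from $w_{\cT_C}(j)=2\min\{k\mid t_k\geq j\}-j$.

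The last minimum in \eqref{eq:formula} makes sense for all $j\in\bZ$, and equals $-j$ for $j\leq0$. Lowering an entry $a_p\geq m_p$ by one does not increase the expression, so we may assume $0\leq a_p\leq m_p-1$. The substitution $a_p\mapsto m_p-1-a_p$ now shows invariance under $j\mapsto2\delta-j$.

Finally, $\chi$ is minimal exactly when $a_p=(m_p-1)/2$ for odd $m_p$ and $a_p\in\{m_p/2-1,m_p/2\}$ for even $m_p$. This gives the last two claims.
\end{proof}

\subsection{The initial part of the chain}
Suppose $K=\{p_1<\dots<p_N\}$ is totally ordered. Let $z^i$ be the vector supported on $p_1,\dots,p_i$ with $z^i_i=1$ and $z^i_j=\sum_{p_l\to p_j}z^i_l$ for $j<i$. It lists the multiplicities of a branch that passes generically through $p_i$. By descending induction, every $a$ satisfying the proximity inequalities has $a\geq a_iz^i$. Put
\[k_i=\kappa(z^i),\qquad g^i_k=\max\{a\cdot m\mid a\text{ is supported on }p_1,\dots,p_{i-1},\ \kappa(a)\leq k\}.\]
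The proof below follows the pattern of Zariski's sequence of valuation ideals \cite[Appendix 5]{ZS}.

\begin{prop}\label{prop:first}
If $L$ is a chain, then $K$ is totally ordered. For each $i$ we have $t_k=g^i_k$ for $k<k_i$, and $t_{k_i}=z^i\cdot m>g^i_{k_i}$.
\end{prop}

\begin{proof}
We construct points $\lambda_k\in L$ with $\hh(\lambda_k)=k$, and clusters $K_k\subseteq K$. Here $K_k$ is the union of the supports of the point bases of $J_{\lambda_0},\dots,J_{\lambda_k}$. Start with $\lambda_0=0$.

If $K_k\neq K$, choose a minimal $p\in K\setminus K_k$. Write $J_{\lambda_k}=I_a$ with $a$ the point basis, and put $\ell=\vv(I_{a+e_p})\geq\lambda_k$. By (i), $\hh(\ell)\leq k+1$ and $|\ell|\geq|\lambda_k|+2$, so $\hh^\circ(\ell)<\hh^\circ(\lambda_k)$. Hence $\tau\ell=\pi\ell>\lambda_k$, which forces $\hh(\tau\ell)=\hh(\ell)=k+1$ and $\tau\ell=\ell$. Set $\lambda_{k+1}=\ell$. Comparing colengths gives $J_\ell=I_{a+e_p}$, so $K_{k+1}\subseteq K_k\cup\{p\}$.

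The process stops because $\hh^\circ\geq-\delta$. Since $L$ is a chain, $\lambda_{k+1}$ does not depend on $p$. If there were ever two choices for $p$, we would have $K_{k+1}=K_k$, and the same two choices would persist forever. So $K$ is totally ordered.

Let $k$ be the first index with $p_i\in K_k$, and let $f=0$ be a branch with multiplicities $z^i$ at $p_1,\dots,p_i$. It passes through every point $p$ chosen before stage $k$. At each of these steps $f\in I_a$ implies $f\in I_{a+e_p}$, so $f\in J_{\lambda_k}$. The point basis $a$ of $J_{\lambda_k}$ therefore has $a_1\leq z^i_1$. But $a-z^i$ is non-negative and satisfies the proximity inequalities, so it is non-increasing. Hence $a=z^i$ and $k=k_i$.

By \eqref{eq:unique}, $t_j=|\lambda_j|$ for $j\leq k$, which gives the asserted equalities. Suppose that some $a$ supported on $p_1,\dots,p_{i-1}$ had $\kappa(a)\leq k$ and $a\cdot m\geq t_k$. Then \eqref{eq:unique} would give $\vv(I_a)=\lambda_k$, and so $I_a=J_{\lambda_k}$. This contradicts (iii).
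\end{proof}

\subsection{The walk does not return}
For any sequence $m=(m_1,\dots,m_N)$ of positive integers, let $w_m:\bZ\to\bZ$ be the minimum in \eqref{eq:formula}, and let $\delta=\sum\binom{m_j}2$.

\begin{lemma}\label{lem:norise}
Let $z\in\bN^N$ satisfy $2z_j\leq m_j-1$ and $2z_j\leq\sum_{l>j}m_l(m_l-1-2z_l)$ for all $j$. Then $w_m\leq\chi(z)+1$ on $[z\cdot m,\,2\delta-z\cdot m]$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Delete the first entries to get $\bar m,\bar z$, and let $[y,y']$ be their interval. By hypothesis $y'-y\geq2z_1$. The function $w_{\bar m}$ is $1$-Lipschitz, and is at most $\chi(\bar z)$ at $y$ and $y'$.

For $z_1\leq a\leq m_1-1-z_1$, put $G_a=(a-z_1)(m_1-1-z_1-a)\geq0$. Then
\[w_m(j)\leq z_1(z_1+1-m_1)-G_a+w_{\bar m}(j-am_1).\]
So the required bound holds on $am_1+[y-1-G_a,\,y'+1+G_a]$. By concavity $G_a+G_{a+1}\geq m_1-2-2z_1$, so consecutive intervals meet. Their union contains the required interval.
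\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:if}, only $(1)\Rightarrow(3)$ remains. Propositions \ref{prop:chain} and \ref{prop:first} apply to both curves, and $b_n(\cT_C)=b_n(\cT_{C'})$ for all $n$. Let $m_1\geq\dots\geq m_N$ and $m'_1\geq\dots\geq m'_{N'}$ be the multiplicities on the two singular clusters.

\emph{Multiplicities.} Suppose they first differ at the index $i$. Since the delta invariants agree, $i\leq N,N'$, and we may assume $\mu:=m_i>m'_i$. By Lemma \ref{lem:formula},
\[\sum_{j\geq i}\binom{m_j}2=\sum_{j\geq i}\binom{m'_j}2,\qquad\sum_{j\geq i}\lfloor m_j/2\rfloor=\sum_{j\geq i}\lfloor m'_j/2\rfloor.\]
The ratio $\binom d2/\lfloor d/2\rfloor$ is the largest odd number not exceeding $d$. This excludes $\mu=3$. If $i=N$, it shows that $\mu$ is even and that $m'_j=\mu-1$ for all $j\geq i$. The even multiplicities of $C$ then have more subset sums than those of $C'$, contradicting Lemma \ref{lem:formula}. So $\mu\geq4$ and $i<N$.

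Write $z=z^i$, $k=k_i$ and $g_j=g^i_j$ for the curve $C$. For $j<k$ we have $t_j=g_j$, and adding $e_i$ to a maximizer gives $t_{j+1}\geq t_j+\mu$. For $C'$, formula \eqref{eq:formula} gives
\[g_j\leq t'_j\leq\max_{l\leq j}\{g_l+(\mu-1)(j-l)\}.\]
Hence $t'_j=t_j$ for $j<k$, and $t'_k<t_k$. The first difference between the two sets is thus $t'_k$, whose weight exceeds $2k-t_k=\chi(z)$. By Lemma \ref{lem:match}, some $y\in\cT_C\cap[t_k,\delta)$ has this weight. So $w_m(y+1)\geq\chi(z)+2$.

On the other hand, $m\geq\mu z\geq4z$ gives $m_l-1-2z_l\geq1$ for every $l$. Therefore $m_l(m_l-1-2z_l)\geq\max(2,2z_l)$. We also have $z_j\leq\sum_{l>j}z_l$ for $j<i$, while $z_i=1$ and $i<N$. So Lemma \ref{lem:norise} applies and gives $w_m(y+1)\leq\chi(z)+1$, a contradiction. Hence $m=m'$.

\emph{Proximities.} By Proposition \ref{prop:first} and \eqref{eq:formula}, $m$ determines each $k_i$. It thus determines the strictly increasing positive numbers $z^i\cdot m=t_{k_i}$. For $i\geq2$, the vector $z^i-z^{i-1}-e_i$ is $0$ if $p_i$ is free, and is $z^j$ if $p_i$ is proximate to $p_j$ with $j<i-1$. Its product with $m$ decides which case occurs, and determines $j$.
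\end{proof}

\section{Plane branches among all branches}

\subsection{}
The lattice cohomology of a branch depends only on its semigroup, so we state the result for semigroups.

\begin{theorem}\label{thm:B}
Let $\cS$ be the semigroup of a plane branch and $\cT\neq\cS$ any numerical semigroup. Then $b_n(\cS)=b_n(\cT)$ for all $n$ if and only if $\cS=\langle7,8\rangle$ and $\cT=\langle6,9,22,25,38\rangle$. These two have non-isomorphic modules.
\end{theorem}

\noindent The two exceptional semigroups are symmetric with $\delta=21$. Their elements below $21$ are $0,7,8,14,15,16$ and $0,6,9,12,15,18$. In both cases the set of weights is $\{0,-4,-5,-6,-7,-8\}$ and $w(21)=-9$. So the two walks cross each level equally often, and the $b_n$ agree. The rank of $\ker U$ counts local minima, and equals $7$ and $13$ respectively. It remains to prove that there is no other pair.

\subsection{Preliminaries on semigroups}
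Write $\cS=\langle\beta_0,\dots,\beta_g\rangle$ with increasing minimal generators. Put $m=\beta_0$, $l_i=\gcd(\beta_0,\dots,\beta_i)$ and $n_i=l_{i-1}/l_i$. For $1\leq i\leq g+1$ put
\[P_i=\langle\beta_0,\dots,\beta_{i-1}\rangle,\qquad f_i=\textstyle\sum_{1\leq j<i}(n_j-1)\beta_j-m.\]
It is classical \cite{BDF} that $n_i\geq2$, that $\beta_{i+1}>n_i\beta_i$ for $1\leq i<g$, and that a multiple $u$ of $l_{i-1}$ lies in $P_i$ if and only if $f_i-u\notin P_i$. Each $P_i/l_{i-1}$ is again the semigroup of a plane branch. The largest gap of $\cS$ is $F=f_{g+1}=2\delta-1$. Telescoping gives, for $1\leq i\leq g$,
\begin{equation}\label{eq:f}
f_i+2m<\beta_i,\qquad F\geq f_i+(l_{i-1}-1)\beta_i.
\end{equation}

The first lemma is a version for ranks of \cite[Theorem 4.2.1]{KNS2}.

\begin{lemma}\label{lem:sym}
A numerical semigroup $\cT$ with the same $b_n$ as $\cS$ is symmetric.
\end{lemma}

\begin{proof}
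We may assume that $m':=\min(\cT\setminus\{0\})\geq3$, so $\delta\geq2$. The elements $0,2\delta-2,2\delta$ of $\cS$ have weight $0$. Hence $b_0(\cT)\geq3$, and $\cT$ has a gap $u>m'$ with $w_\cT(u+1)=0$.

For any gap $u'$, at most one of $j,u'-j$ lies in $\cT$, so $w_\cT(u'+1)\leq0$. For $u'=u$ and $0\leq j\leq u$, exactly one does. Taking $j=m'-1,m'-2$ and adding $m'$, we get $u+1,u+2\in\cT$. A next gap $u'$ would then have $w_\cT(u'+1)>0$. So $u$ is the largest gap, and $\cT$ is symmetric.
\end{proof}

\begin{lemma}[{\cite[Lemma 3.6.3]{KS}}]\label{lem:window}
Let $\cA$ be a symmetric semigroup and $0<\mu\in\cA$. If $0\leq s<t\leq\delta$ and $w_\cA<w_\cA(t)$ on $[s,t)$, then $t<s+\mu$.
\end{lemma}

\begin{proof}
The number $\#(\cA\cap[j,j+\mu))$ is non-decreasing in $j$, and its values at $t-\mu$ and $2\delta-t$ add up to $\mu$. So $w_\cA(t-\mu)\geq w_\cA(t)$ whenever $t\geq\mu$.
\end{proof}

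\begin{lemma}\label{lem:kneser}
Let $\cA$ be a semigroup that contains all multiples of $l$ greater than $f$, and let $F\notin\cA$. If $u,v\in\cA$ are smaller than $(F-f)/\lfloor l/2\rfloor$ and generate $\bZ/l$, then two of $0,u,v$ are congruent modulo $l$.
\end{lemma}

\begin{proof}
Otherwise let $D=\{0,u,v\}\subseteq\bZ/l$ and $h=\lfloor l/2\rfloor$. Let $H$ be the stabilizer of the $h$-fold sumset $hD$. Kneser's theorem \cite[Chapter 4]{Na} gives $|hD|\geq h|D+H|-(h-1)|H|$. This is at least $2h+1\geq l$ whenever $H$ is proper. So $hD=\bZ/l$ in all cases. Then $F$ is a sum of at most $h$ copies of $u,v$ and of a multiple of $l$ greater than $f$, so $F\in\cA$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $P$ be three times the semigroup of a plane branch. Let $\mu$ be its least positive element and $f$ the largest multiple of $3$ outside it. Let $\cA\supseteq P$ be a symmetric semigroup with largest gap $f+2\gamma$, where $3\nmid\gamma$ and $\gamma>f+2\mu$. Choose $s\in\{\gamma-1,\gamma\}$ with $3\mid s(s+1)$. Then:
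\begin{itemize}
\item[(a)] $\cA\cap[0,\gamma)\subseteq3\bZ$;
\item[(b)] the elements of $\cA\cap[s,\delta)$ have weight at most $w_\cA(s)+1$, and at most $w_\cA(s)$ if $\gamma\notin\cA$.
\end{itemize}
\end{lemma}

\begin{proof}
If $u\in\cA$ and $u\equiv2\gamma\pmod3$, then $f+2\gamma-u\notin P$, so $u-2\gamma\in P$. Applied to an element or to its double, this gives (a).

Cut $[s,s+\mu)$ into triples $s+3j+\{0,1,2\}$. The last entry of each is a gap, since it is congruent to $2\gamma$ and smaller. The other two entries are an element of $P$ and $\gamma+3j$. So the walk rises by one over the triple if $\gamma+3j\in\cA$, and falls by one otherwise.

If the triples $j$ and $j+1$ both rise, then $6j,6j+3,6j+6\in P\cap[0,2\mu)$. Here $\mu>3$, so $j>0$. But $P$ has at most two elements in $(0,2\mu)$. Thus no two consecutive triples rise, which proves (b) on $[s,s+\mu)$. Lemma \ref{lem:window} extends it to $[s,\delta)$.
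\end{proof}

\subsection{The first difference}
Let $\cT\neq\cS$ have the same $b_n$. Both are symmetric with largest gap $F$, so $\cS\not\subseteq\cT$. Let $x$ be their first difference, and write $\{\cS,\cT\}=\{\cA,\cB\}$ with $x\in\cB\setminus\cA$. We use Lemma \ref{lem:match} throughout.

Put $\nu=w_\cS(x)=w_\cT(x)$, and let $y$ be the first element of weight $\nu$ in $\cA\cap(x,\delta)$. Then $w_\cA\leq\nu$ on $[x,y]$. With Lemma \ref{lem:window} this gives
\begin{equation}\label{eq:y}
y-1,\,y\in\cA\cap(x,\delta),\qquad y\leq x+\mu-2\quad\text{for all }0<\mu\in\cA.
\end{equation}
If $l_{g-1}=2$, then $F=f_g+\beta_g$ and $\delta\leq\beta_g$. All elements of $\cS\cap[0,\delta)$ are then even and have even weight, contradicting \eqref{eq:y}. So from now on no $l_i$ equals $2$.

\subsection{The case $m\in\cT$}
Let $\beta=\beta_i$, $i\geq1$, be the first generator outside $\cT$. Write $P=P_i$, $f=f_i$ and $l=l_{i-1}\geq3$. If $\cA=\cT$, then $x=\beta$. If $\cA=\cS$, then \eqref{eq:y} gives $y\geq\beta$ and so $\beta-m<x<\beta$. In both cases $f<x\leq\beta$, so all multiples of $l$ from $x$ on lie in both semigroups.

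If $l=3$, then $i=g$, and Lemma \ref{lem:three} applies to both semigroups with $\gamma=\beta$. As $3\nmid x$, part (a) gives $x=\beta$. The element $s+1\in\cS\cap[x,\delta)$ has weight $w_\cT(s)+1$, contradicting part (b) for $\cT$.

Let $l\geq4$ and $Y=(l-1)\beta/\lfloor l/2\rfloor$. Then $Y-\beta\geq\beta(1-2/l)>m-2$, because $l=m<\beta$ if $i=1$, and $\beta>2m$ otherwise. So $y<Y$. By \eqref{eq:f} and Lemma \ref{lem:kneser}, the residues of $y-1,y$ modulo $l$ form a set $\{0,\epsilon\}$ with $\epsilon=\pm1$, and
\begin{equation}\label{eq:res}
\text{every element of $\cA$ below $Y$ is congruent to $0$ or $\epsilon$.}
\end{equation}
Thus $y-2,y-3\notin\cA$. If $y-3\geq x$, this would give $w_\cA(y-3)=\nu+1$. Hence $y=x+2$.

No element of $\cA\cap[x,\delta)$ has weight $\nu+1$. Indeed, the first one would be at most $x+m-2<Y$ by Lemma \ref{lem:window}. The walk would then rise by three from $w_\cA(x+1)=\nu-1$, which \eqref{eq:res} forbids. Consequently $x+1\notin\cB$. So $l\mid x+2$ and $\epsilon=-1$.

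Now $x,x+2\in\cB$ both have weight $\nu$. Hence $\cA$ has a next element $y'\in(x+2,\delta)$ of weight $\nu$. We have $w_\cA\leq\nu$ on $[x+4,y']$, so $y'\leq x+m+2$. We claim that \eqref{eq:res} holds up to $y'$.
\begin{itemize}
\item Let $\cA=\cT$. Then $\beta=x\equiv-2\pmod l$ and $l_i\neq2$, so $l$ is odd. Thus $\beta\geq m+3$ and $Y=2\beta>y'$.
\item Let $\cA=\cS$. Then $\beta=x+1\equiv-1\pmod l$, so $\beta\geq m+3$ and $y'<2\beta$. The claim follows from $\cS\cap[0,2\beta)\subseteq P\cup(\beta+P)$.
\end{itemize}
It follows that $y'>x+4$ and $y'-1\in\cA$, and then that $w_\cA(y'-3)=\nu+1$. So $y'=x+6$ and $l=4$. We are therefore in the second case, and $\beta+4\in\cS$ gives $m=4$.

Now $\cS=\langle4,\beta\rangle$ and $\delta=3(\beta-1)/2<Y$. Since $x\in\cT$ and $x\equiv2\pmod4$, Lemma \ref{lem:kneser} shows that $\cT$ has no odd element below $\delta$. But $\beta\in\cS\cap[x,\delta)$ has odd weight, a contradiction.

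\subsection{The case $x=m$}
Here $\cA=\cT$ and $\nu=2-m$. Write $y=m+2j$. Then $\cT\cap(m,y)$ has $j$ elements, all of weight less than $\nu$. So $m':=\min(\cT\setminus\{0\})\leq m+j$, and \eqref{eq:y} gives $j\leq m-2$.

\emph{Suppose $j\geq2$.} For $m\leq u\leq y$ we have $w_\cT(u)<w_\cT(y+1)$. So more than half of $[u,y]$ lies in $\cT$, and $u+y\in\cT$ by the pigeonhole principle. Adding $m'$ or $y$ repeatedly, we get $[m+y+hm',(h+2)y]\subseteq\cT$ for all $h\geq0$. For $h=\lceil(m-1)/j\rceil-1$ this interval has at least $m'$ elements, so it lies beyond $F$. By \eqref{eq:f} and convexity in $j$,
\[(m-1)(\beta_1-1)\leq2\delta\leq(m+j)\Big(2+\frac{m-2}j\Big)\leq\max\Big\{\frac{(m+2)^2}2,\ 6(m-1)\Big\}.\]
As $m\geq4$, this leaves $\cS=\langle4,5\rangle,\langle4,7\rangle,\langle5,6\rangle,\langle5,7\rangle,\langle6,7\rangle$. These have respectively $0,1,0,1,2$ elements of weight less than $\nu$ in $[m,\delta)$. So $\cS=\langle6,7\rangle$ and $y=10$. But then $F=29=9+10+10\in\cT$, a contradiction.

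\emph{Suppose $j=1$.} Then $\mathcal U=\langle m+1,m+2\rangle\subseteq\cT$. Since $F\notin\mathcal U$, symmetry gives $D:=m^2+m-1-F\in\mathcal U$. If $D=0$, then $\cT=\mathcal U$ is the semigroup of a plane branch, contradicting Theorem \ref{thm:A}. By \eqref{eq:f}, $D\leq2$ if $\beta_1\geq m+3$. If $\beta_1=m+1$, then $D=2m\notin\mathcal U$. Hence $\cS=\langle m,m+2\rangle$ with $m$ odd, and $y<\delta$ gives $m\geq5$.

If $m\geq7$, then $w_\cS\leq\nu-1$ on $[m+5,2m+5)$, hence on $[m+5,\delta]$ by Lemma \ref{lem:window}. So $\cS\cap[m,\delta)$ has no element of weight $\nu-1$, whereas $y-1\in\cT$ has this weight. If $m=5$, the weights of $5,7,10$ force $\cT\cap[5,12)=\{6,7,9\}$. Then $F=23=7+7+9\in\cT$. Both are contradictions.

\subsection{The case $x<m$}
Here $\cA=\cS$, and \eqref{eq:y} gives $y<2m$. So $y=m+1$ and $\cS=\langle m,m+1\rangle$. Comparing weights gives $x=m-1$. Thus $\nu=2-x$ and $F=x^2+x-1$. The set $\cS\cap[0,\delta)$ splits into blocks
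\[\{am+b\mid0\leq b\leq a\},\qquad0\leq a<x/2,\]
and $am+b$ has weight $b-a(x-a)$. The largest weight in a block decreases with $a$. Block $1$ has the weights $\nu-1,\nu$. Later blocks exist only if $x\geq5$, and their weights are at most $6-2x<\nu$. Hence $x+1,x+2\notin\cT$.

Let $y'$ be the first element of weight $\nu-1$ in $\cT\cap[x,\delta)$, and suppose $y'\neq x+3$. Then $y'-1\in\cT$ has weight $-x$, so $x\in\{5,6\}$. Also $x+5\leq y'\leq2x+1$ by Lemma \ref{lem:window}, and $y'-x$ is odd. If $x=5$, then $9\in\cT$. If $x=6$, then $11\in\cT$ or $10,12,13\in\cT$. Each case gives $F\in\cT$, because $29=9+20$ and $41=11+30=10+13+18$.

So $x+3\in\cT$ and $x+3<\delta$. If $3\nmid x$, the largest gap of $\langle x,x+3\rangle$ is $x^2+x-3<F$, which is impossible. Hence $x=3k$ with $k\geq2$.

If $k=2$, then $\cT\cap[0,21)$ has six elements and contains $0,6,9,12,15,18$. By symmetry $\cT$ is the exceptional semigroup.

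Let $k\geq3$. Lemma \ref{lem:three} applies to $\cT$ with
\[P=\langle3k,3k+3\rangle,\qquad f=3(k^2-k-1),\qquad s=3k(k+1),\qquad\gamma=s+1.\]
Note that $s<\delta$. By part (a), the elements of $\cT\cap[0,s]$ have strictly decreasing weights. They include $\binom{k+2}2$ elements of $P$, so $w_\cT(s)\geq-2k^2$, with equality if there are no others.

In $\cS$, block $k$ has the weights $-2k^2,\dots,k-2k^2$, and block $k+1$ has largest weight $2-2k^2$. So at most $\binom{k+2}2$ distinct weights $\geq-2k^2$ occur below $\delta$. Hence $w_\cT(s)=-2k^2$. By part (b), the weight $2-2k^2$ occurs at most once in $\cT\cap[0,\delta)$. It occurs twice in $\cS\cap[0,\delta)$, a contradiction.

If $m\notin\cT$, then $x\leq m$, so the three cases are exhaustive. This proves Theorem \ref{thm:B}.\qed

\section{Lattice cohomology and the graded root}

\subsection{}
The graded root of a curve records the components of the spaces $S_n$ and their inclusions. Kubasch and Schefler conjectured that it is determined by $\bH^0$.

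\begin{theorem}\label{thm:C}
There are two irreducible Gorenstein curve germs with isomorphic lattice cohomology modules and non-isomorphic graded roots.
\end{theorem}

\begin{proof}
Let $Z=\{j\geq24\mid j\neq35\}$ and
\[\cS_1=\{0,12,13,16,18,20,21\}\cup Z,\qquad\cS_2=\{0,12,14,15,18,19,22\}\cup Z.\]
Both sets are symmetric with largest gap $35$. A sum of two non-zero elements is at least $24$, and differs from $35$ by symmetry. So both are semigroups, and their monomial curves are Gorenstein \cite{Ku}. The two walks agree outside $[12,24]$. On this interval $w+10$ takes the values
\[0,1,2,1,0,1,0,1,0,1,2,1,0\qquad\text{and}\qquad0,1,0,1,2,1,0,1,2,1,0,1,0.\]
In both cases $S_{-10}$ consists of five points, $S_{-9}$ and $S_0$ have three components, and every other non-empty $S_n$ is connected. The components of $S_{-9}$ contain $1,3,1$ points of $S_{-10}$ for $\cS_1$, and $2,1,2$ points for $\cS_2$. So the roots differ.

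For both curves, however, $U:H^0(S_{-9})\to H^0(S_{-10})$ is a split injection $\bZ^3\to\bZ^5$. The evident isomorphism between the levels $n\geq-9$ therefore extends to an isomorphism of modules.
\end{proof}

\end{document}
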